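\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
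\newcommand{\cE}{\mathcal{E}}

\title[Positively curved Einstein manifolds in higher dimensions]
{On Positively Curved Einstein Manifolds in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the rigidity of Einstein manifolds with positive sectional
curvature in arbitrary dimension and with arbitrarily weak pinching.
Suppose that $\mathrm{Ric}=(n-1)g$ and $0<\delta\le K\le\Lambda$. We prove
that either the curvature is constant, or the volume is at most
$C(\delta,\Lambda)\,n^{-1/2}$ times that of the unit sphere. This order is
attained by complex projective space. If the first real Pontryagin class
vanishes, for instance if the manifold is homeomorphic to a sphere, then
$n^{-1/2}$ can be replaced by an exponentially small factor. Under the same
topological assumption, and with no assumption on the volume, the curvature
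is constant as soon as $(K_{\max}-1)(1-K_{\min})$ is smaller than an
absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge4$, be a complete connected Einstein manifold with
$\Ric=(n-1)g$, so that $M$ is compact and its sectional curvature $K$ has
average $1$ at every point. A long-standing problem is to decide when
$K>0$ forces $g$ to be one of the standard metrics.

In dimension four, the conjectured list consists of $S^4$, $\mathbb{RP}^4$
and $\CP^2$. After the work of Berger \cite{Berger}, Gursky and LeBrun
\cite{GL}, Yang \cite{Yang} and others, Cheng \cite{Cheng} proved the
conjecture for orientable manifolds with $\chi\le3$, by playing a volume
estimate against a gap theorem for the Weyl tensor. Gursky and Malchiodi
\cite{GM} treated the range $2\chi-3|\tau|\le4$, and the preprint
\cite{OpenAI} gives the full classification. We do not use these results.

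Much less is known in higher dimensions. An Einstein manifold is locally
symmetric if its curvature operator is nonnegative \cite{Tachibana}, and
more generally if its isotropic curvature is nonnegative \cite{Brendle};
this covers $1/4$-pinching. Xu and Gu \cite{XuGu} reached the same
conclusion under $K\ge1-\frac3{n+2}$, which is the lower bound of the
Fubini--Study metric. See \cite{LiPetersen} for recent conditions on the
curvature operator of the second kind. There is also rigidity in terms of
the volume ratio
\[
\theta=\frac{\Vol(M,g)}{\Vol(S^n)}\in(0,1].
\]
Namely, $g$ is round if $\theta\ge1-\varepsilon(n)$; see
\cite{Anderson,HM}.

Positivity of $K$ alone does not imply local symmetry, as the metrics of
Jensen \cite{Jensen} on $S^{4m+3}$ and of Ziller \cite{Ziller} on
$\CP^{2m+1}$ show. Along both families, however, $K_{\min}\to0$ and
$K_{\max}\to\infty$. This suggests the following form of the problem.

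\begin{question}\label{q:main}
Fix $0<\delta\le1\le\Lambda$. If $n$ is large, is every Einstein
$n$-manifold with $\Ric=(n-1)g$ and $\delta\le K\le\Lambda$ locally
symmetric?
\end{question}

Note that a pointwise $\delta$-pinched Einstein metric satisfies
$\delta\le K\le1/\delta$. We do not settle Question~\ref{q:main} in full.
Our main theorem answers it, for all $\delta$ and $\Lambda$, down to the
order of volume at which the first symmetric space of nonconstant
curvature appears.

\begin{theorem}\label{thm:main}
For all $0<\delta\le1\le\Lambda$ there is a constant $C(\delta,\Lambda)$,
independent of $n$, with the following property. If $(M^n,g)$ is complete,
$\Ric=(n-1)g$ and $\delta\le K\le\Lambda$, then either $g$ has constant
curvature or
\[
\Vol(M,g)\le\frac{C(\delta,\Lambda)}{\sqrt n}\,\Vol(S^n).
\]
\end{theorem}

\begin{remark}
Thus, in large dimensions, \emph{any} fixed positive lower bound on
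$\theta$ forces constant curvature. The order $n^{-1/2}$ is optimal, since
$\theta\sim e^{3/2}/\sqrt{2\pi n}$ for $\CP^{n/2}$. One cannot take
$\delta=0$, since $S^m\times S^m$ has $0\le K\le3$ and
$\theta\to\sqrt{2/e}$. Up to the constant, Theorem~\ref{thm:main} is a
Riemannian counterpart of Fujita's theorem \cite{Fujita} that projective
space has the largest volume among K\"ahler--Einstein Fano manifolds.
\end{remark}

A topological assumption gives much more. We write $p_1(M)$ for the first
Pontryagin class in $H^4(M;\R)$. It vanishes if $M$ is homeomorphic to
$S^n$, or is only a rational homology sphere.

\begin{theorem}\label{thm:p1}
There is an absolute constant $c>0$ with the following property. Let
$(M^n,g)$ be complete, with $\Ric=(n-1)g$ and $p_1(M)=0$. Then $g$ has
constant curvature in each of the following cases:
\begin{enumerate}
\item[(i)] $0<\delta\le K\le\Lambda$ and
$\Vol(M,g)\ge\exp(1-c\,\delta\Lambda^{-4}n)\Vol(S^n)$;
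\item[(ii)] $(K_{\max}-1)(1-K_{\min})\le c$.
\end{enumerate}
\end{theorem}

Complex projective spaces of large dimension satisfy both (i) and (ii), so
the assumption on $p_1$ cannot be dropped. Part (ii) allows arbitrarily
small pinching constants. On spheres it also improves the order of the
lower bound in \cite{XuGu}.

\begin{corollary}\label{cor:sphere}
There is an absolute constant $c>0$ such that, on a manifold homeomorphic
to $S^n$, every metric with $\Ric=(n-1)g$ and $K\ge1-c/\sqrt n$ is round.
\end{corollary}

\textbf{Strategy of the proof.}
As in \cite{Cheng}, we combine a gap theorem, a characteristic form and a
Riccati estimate. The new point is to measure the Weyl tensor $W$ one
direction at a time. Rescale so that $\Ric=g$, and put
\[
\rho(x)=\max_{v\in T_xM,\ |v|=1}|W(v,\cdot,\cdot,\cdot)|^2 .
\]
For the projective spaces $\rho$ is of order $1/n$, although $|W|$ is not
small. A heat kernel argument gives $|W|^2\lesssim1+\log(1/\theta)$, so
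$\rho$ is small unless $\theta$ is exponentially small. When $\rho$ is
small, the equations for the actions of $W$ on symmetric tensors and on
$2$-forms nearly decouple, and positive curvature makes the first action
negligible. The Pontryagin form is then almost harmonic, and a spectral gap
on $3$-forms prevents it from being exact. This gives
Theorem~\ref{thm:p1}. In general, the Weitzenb\"ock formula for the
Pontryagin form shows that $W$ is almost parallel. Consequently, in the
original scale, a typical geodesic carries a parallel plane of curvature
almost $4$ or more, as in $\CP^{n/2}$. This costs a factor $n^{-1/2}$ in
volume.

\textbf{Organization of the paper.}
Section~\ref{sec:pre} contains algebraic facts and maximum principles.
Section~\ref{sec:gap} contains the gap theorem and the estimate for
$\nabla W$. The two volume estimates are in Section~\ref{sec:vol}, and the
results above are deduced in Section~\ref{sec:proofs}.

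\section{Preliminaries}\label{sec:pre}

From now on we multiply the metric by $n-1$, so that
\[
\Ric=g,\qquad
R_{ijkl}=\frac{g_{ik}g_{jl}-g_{il}g_{jk}}{n-1}+W_{ijkl}.
\]
The symbols $K$, $\delta$, $\Lambda$ and $\theta$ keep their original
meaning. Thus $K$ is $n-1$ times the sectional curvature of the new metric.

We use orthonormal frames and sum over repeated indices. The norm $|U|^2$
of a tensor is the sum of the squares of all its components. Unless another
measure is displayed, $\int$ and the $L^2$ norm $\|\cdot\|$ refer to the
Riemannian measure normalized to have mass one. By Lichnerowicz's estimate,
\begin{equation}\label{eq:poincare}
\Var(f)\le\|\nabla f\|^2
\end{equation}
for Lipschitz functions $f$ on $M$. The letters $C,c$ denote positive
absolute constants, and $C_*,c_*$ denote positive constants depending only
on $\delta$ and $\Lambda$. They may change from line to line, and they never
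depend on $n$.

We write $X_t$ for Brownian motion with generator $\Delta$, and $\Pi_t$ for
parallel transport along it. The heat semigroup of the rough Laplacian on
tensors is $U\mapsto\E[\Pi_t^{-1}U(X_t)]$; see \cite{Hsu}.

\subsection{The Weyl tensor of an Einstein manifold}

The tensor $W$ is divergence free and satisfies (see, e.g.,
\cite{Brendle})
\begin{equation}\label{eq:simons}
\Delta W=2W-Q,\qquad
Q_{ijkl}=W_{ijpq}W_{klpq}+2W_{ipkq}W_{jplq}-2W_{iplq}W_{jpkq}.
\end{equation}
Define self-adjoint operators on $2$-tensors by
\[
\cA_{ij,kl}=\tfrac12W_{ijkl},\qquad
\cS_{ij,kl}=\tfrac12(W_{ikjl}+W_{iljk}),\qquad
\cT_{ij,kl}=W_{ikjl}.
\]
Here $\cA$ vanishes on symmetric tensors, and $\cS$ vanishes on skew
tensors and on $g$. The first Bianchi identity gives
\begin{equation}\label{eq:AS}
\cT=\cA+\cS,\qquad W_{iajb}+W_{ibja}=(3\cA-\cS)_{ia,jb}.
\end{equation}
Put $\check W_{ik}=W_{ipqr}W_{kpqr}$, so that $\rho$ is the largest
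eigenvalue of $\check W$. Then
\begin{equation}\label{eq:partial}
(\cA^2)_{ia,ka}=\tfrac14\check W_{ik},\qquad
(\cS^2)_{ia,ka}=\tfrac34\check W_{ik}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Q}
Q_{ijkl}=4(\cA^2)_{ij,kl}+2(\cT^2)_{ik,jl}-2(\cT^2)_{il,jk},
\qquad
\langle Q,W\rangle=12\tr\cA^3+4\tr\cS^3 ,
\end{equation}
and therefore
\begin{equation}\label{eq:bochner}
\|\nabla W\|^2+2\|W\|^2=\int\bigl(12\tr\cA^3+4\tr\cS^3\bigr).
\end{equation}
Since $|Q|\le5|W|^2$, a nonzero maximum of $|W|$ is at least $2/5$. As
$n\rho\ge|W|^2$,
\begin{equation}\label{eq:classical}
W\not\equiv0\quad\Longrightarrow\quad
\max|W|^2\ge\frac17,\qquad \max\rho\ge\frac1{7n}.
\end{equation}

The next lemma controls all error terms. Call a $4$-tensor
\emph{$\rho$-bounded} if inserting a unit vector into any one slot leaves a
tensor of squared norm at most $\rho$. Every index permutation of $W(x)$ is
$\rho(x)$-bounded.

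\begin{lemma}\label{lem:cross}
Let $X$ and $Y$ be $\rho$-bounded $4$-tensors.
\begin{enumerate}
\item[(a)] The operator $h\mapsto(X_{ijpq}Y_{klpq}h_{jl})_{ik}$ on
$2$-tensors has norm at most $\rho$.
\item[(b)] Let $X$ act on one pair of slots of a $3$-tensor, and then $Y$ on
a different pair. The composition has norm at most $\rho$.
\item[(c)] For all $4$-tensors $U$ and $V$,
$|U_{ijpq}X_{klpq}V_{ikrs}Y_{jlrs}|\le\rho\,|U||V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), pair with a $2$-tensor $h'$ and apply the Cauchy--Schwarz
inequality to
\[
\sum_{j,k,p,q}\Bigl(\sum_iX_{ijpq}h'_{ik}\Bigr)
\Bigl(\sum_lY_{klpq}h_{jl}\Bigr).
\]
After permuting indices, a matrix element of the composition in (b) has the
form
\[
X_{ijab}\eta_{abk}Y_{ikcd}\zeta_{cjd}
=\sum_{i,a,b,c,d}\Bigl(\sum_jX_{ijab}\zeta_{cjd}\Bigr)
\Bigl(\sum_kY_{ikcd}\eta_{abk}\Bigr),
\]
which is at most $\rho|\eta||\zeta|$. For (c), fix $i$, apply (b) to the
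$3$-tensors $U_{i\cdots}$ and $V_{i\cdots}$, and sum over $i$.
\end{proof}

A product $U_{ijpq}X_{klpq}$ splits the free indices into two pairs. After
relabelling, (c) bounds the inner product of any two such products with
different splittings, provided each has a $\rho$-bounded factor.

\subsection{Consequences of sectional curvature bounds}

For a unit vector $v\in T_xM$ put $J_v=(n-1)W(\cdot,v,\cdot,v)$. Its
eigenvalues lie in $[K_{\min}-1,K_{\max}-1]$. Let $\E_x$ denote the average
over the unit sphere of $T_xM$. For trace-free symmetric matrices $B_i$, the
averages of $\prod_{i\le2}\langle B_iv,v\rangle$ and
$\prod_{i\le3}\langle B_iv,v\rangle$ are
\[
\frac{2\tr(B_1B_2)}{n(n+2)}\qquad\text{and}\qquad
\frac{8\tr(B_1B_2B_3)}{n(n+2)(n+4)}.
\]
Hence $\E_xJ_v=0$, and \eqref{eq:AS} and \eqref{eq:partial} give
\begin{equation}\label{eq:moments}
\E_xJ_v^2=\tfrac32\,q_n\check W,\qquad
\E_x\tr J_v^3=\frac{n-1}{n+4}\,q_n\bigl(27\tr\cA^3-\tr\cS^3\bigr),
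\end{equation}
where $q_n=\frac{(n-1)^2}{n(n+2)}\in[\frac38,1]$.

\begin{lemma}\label{lem:sec}
Put $\alpha=1-K_{\min}$ and $\beta=K_{\max}-1$.
\begin{enumerate}
\item[(a)] $\cS\le\min\{\frac n{n-1}\alpha,\beta\}$. In particular,
$\cS\le1-\delta/2$ if $K\ge\delta$ and $n\ge2/\delta$.
\item[(b)] $\rho\le2\alpha\beta$.
\item[(c)] If $0\le K\le\Lambda$, then $\|\cT\|_{\op}\le C\Lambda$, and
$|Q(v,\cdot,\cdot,\cdot)|^2\le C\Lambda^2|W|^2/n$ for unit $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h$ be symmetric and trace-free, with eigenvalues $h_i$. In an
eigenbasis, since $W$ is trace-free,
\[
\langle\cS h,h\rangle=-\sum_{i<j}W_{ijij}(h_i-h_j)^2
=\sum_{i<j}W_{ijij}(h_i+h_j)^2 .
\]
The two sums of squares equal $n|h|^2$ and $(n-2)|h|^2$ respectively.

(b) We have $J_v^2\le(\beta-\alpha)J_v+\alpha\beta\,\Id$. Average over $v$
and use \eqref{eq:moments}.

(c) By polarization, $W$ is bounded by $C\Lambda/n$ on quadruples of unit
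vectors. The singular values of a $2$-tensor $h$ have sum at most
$\sqrt n\,|h|$. This proves the first claim. It also shows that inserting
$v$ into one slot of $W$ and $h$ into two others leaves a vector of length
at most $C\Lambda|h|/\sqrt n$. Apply this to each term of
$Q(v,\cdot,\cdot,\cdot)$, with $h$ obtained by fixing the two free indices
of the second factor.
\end{proof}

Let $s_+(x)\ge0$ be the largest eigenvalue of $\cS$, let $s_-(x)\ge0$ be
the largest eigenvalue of $-\cT$, and put $r=\rho+s_++s_-$. Thus
\begin{equation}\label{eq:r}
\rho\le r,\qquad \|\cS\|_{\op}\le r,\qquad \cA\ge-r .
\end{equation}

\begin{lemma}\label{lem:max}
\begin{enumerate}
\item[(a)] If $\cS\le1-\sigma$ on $M$, where $\sigma>0$, then
\[
\max r\le C\sigma^{-1}\max\rho,\qquad \int r\le C\sigma^{-1}\int\rho .
\]
\item[(b)] If $0\le K\le\Lambda$, then
\[
\max\rho\le\frac{C\Lambda^2}n\max|W|^2,\qquad
\int\rho\le\frac{C\Lambda^2}n\|W\|^2 .
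\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:simons}, \eqref{eq:Q} and Lemma~\ref{lem:cross}(a),
\begin{equation}\label{eq:T}
\|\Delta\cT-2\cT+2\cT^2\|_{\op}\le3\rho .
\end{equation}
Restricting to skew or to symmetric tensors gives the same inequality for
$\cA$ and for $\cS$. Also, for a unit vector $v$,
\[
(\Delta\check W)(v,v)\ge2\check W(v,v)-\tfrac12|Q(v,\cdot,\cdot,\cdot)|^2 .
\]
Extend an extremal eigenvector by radial parallel transport. Under the
respective hypotheses we obtain, in the barrier sense,
\[
\Delta s_+\ge2\sigma s_+-3\rho,\qquad
\Delta s_-\ge2s_--3\rho,\qquad
\Delta\rho\ge2\rho-C\Lambda^2|W|^2/n .
\]
If $\Delta f\ge af-\phi$ with a constant $a>0$, the maximum principle gives
$f\le(a-\Delta)^{-1}\phi$. Hence $a\max f\le\max\phi$ and
$a\int f\le\int\phi$, and the lemma follows.
\end{proof}

\section{The gap theorem}\label{sec:gap}

\subsection{A spectral gap on three-forms}

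Smallness of $\rho$ does not make the Weitzenb\"ock term on $3$-forms
positive. We use instead that the Hodge Laplacian on vector-valued
$2$-forms is always nonnegative. To do so we split an eigenform into three
pieces, one for each pair of indices. This splitting is borrowed from
Faddeev's treatment of the three-body problem \cite{Faddeev}.

\begin{proposition}\label{prop:3forms}
Put $\rho_1=\max\rho+\frac2{n-1}$. Every eigenvalue of the Hodge Laplacian
on $3$-forms is at least $1-6\rho_1$.
\end{proposition}

\begin{proof}
The full curvature tensor is $\rho_1$-bounded. On $3$-tensors define
$(F\psi)_{ijk}=R_{ijpq}\psi_{pqk}$ and $(\pi\psi)_{ijk}=\psi_{jki}$. Let
$\eta\ne0$ be an eigenform with eigenvalue $\lambda\le1$. The Weitzenb\"ock
formula reads
\[
L\eta=(1+\pi+\pi^2)F\eta,\qquad L=\nabla^*\nabla+3-\lambda .
\]
Put $\psi=L^{-1}F\eta$. This tensor is skew in its first two indices. Since
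$L$ commutes with $\pi$, we have $\eta=(1+\pi+\pi^2)\psi$, and so
$\|\eta\|\le3\|\psi\|$. Moreover,
\[
\psi(x)=\int_0^\infty e^{-(3-\lambda)t}\,
\E\bigl[\Pi_t^{-1}(F\eta)(X_t)\bigr]\dd t,\qquad X_0=x.
\]
Inside the expectation, a $\rho_1$-bounded tensor acts on the first two
slots of $\Pi_t^{-1}\eta(X_t)$. Let $Y$ be an index permutation of $R(x)$
acting on another pair of slots. Lemma~\ref{lem:cross}(b) gives
$|Y\psi|\le\rho_1(2-\Delta)^{-1}|\eta|$, and hence
\begin{equation}\label{eq:Ypsi}
\|Y\psi\|\le\tfrac12\rho_1\|\eta\|\le\tfrac32\rho_1\|\psi\|.
\end{equation}
This applies to $F\pi\psi$ and to $F\pi^2\psi$. Pairing $L\psi=F\eta$ with
$\psi$, we get
\[
\|\nabla\psi\|^2+(3-\lambda)\|\psi\|^2
\le\int\langle F\psi,\psi\rangle+3\rho_1\|\psi\|^2 .
\]
Now regard $\psi$ as a $T^*M$-valued $2$-form. The Weitzenb\"ock formula for
the nonnegative operator $d^\nabla(d^\nabla)^*+(d^\nabla)^*d^\nabla$ gives
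\[
0\le\|\nabla\psi\|^2+2\|\psi\|^2-\int\langle F\psi,\psi\rangle
-2\int R_{ipkq}\psi_{pjq}\psi_{ijk}.
\]
By \eqref{eq:Ypsi}, the last term is at most $3\rho_1\|\psi\|^2$ in absolute
value. Adding the two inequalities yields $1-\lambda\le6\rho_1$.
\end{proof}

\subsection{The Pontryagin form}

Put $Z=\cA^2$, so that $Z_{ij,kl}=\frac14W_{ijpq}W_{klpq}$, and define the
$4$-form
\[
P_{ijkl}=Z_{ij,kl}+Z_{ik,lj}+Z_{il,jk}.
\]
Pontryagin forms depend only on the Weyl tensor \cite{Avez}. So $P$ is
closed and represents a nonzero constant multiple of $p_1(M)$. By
Lemma~\ref{lem:cross}(c),
\begin{equation}\label{eq:Pnorm}
\bigl||P|^2-3|Z|^2\bigr|\le C\rho|W|^2,\qquad
\bigl||\nabla P|^2-3|\nabla Z|^2\bigr|\le C\rho|\nabla W|^2 .
\end{equation}
Since $W$ is divergence free, $\nabla_iP_{ijkl}$ is the cyclic sum over
$j,k,l$ of $\frac14W_{ijpq}\nabla_iW_{klpq}$. As a map from $3$-tensors to
vectors, $W$ has norm $\sqrt\rho$. Therefore
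\begin{equation}\label{eq:divP}
|d^*P|^2\le C\rho|\nabla W|^2 .
\end{equation}

The following theorem improves \eqref{eq:classical} by a factor of order
$\sigma n$.

\begin{theorem}[Gap theorem]\label{thm:gap}
Suppose that $p_1(M)=0$ and that $\cS\le1-\sigma$ on $M$, where $\sigma>0$.
Then either $W\equiv0$ or $\max\rho\ge c\sigma$.
\end{theorem}

\begin{proof}
Suppose that $W\not\equiv0$ and $\rho_0:=\max\rho<c\sigma$, with $c$ small.
By Lemma~\ref{lem:max}(a) we have $r\le1/3$, so $4|\tr\cS^3|\le|W|^2$. Put
$N=\|\nabla W\|^2+\|W\|^2>0$. By \eqref{eq:bochner},
\[
N\le12\int\tr\cA^3\le6\|W\|\,\|Z\|,
\qquad\text{hence}\qquad N\le36\|Z\|^2 .
\]
By \eqref{eq:classical}, $\rho_1\le C\rho_0$. So the spectrum on $3$-forms
lies in $[\frac12,\infty)$ by Proposition~\ref{prop:3forms}. The same is
then true on exact $4$-forms. As $P$ is exact, \eqref{eq:divP} gives
\[
\|P\|^2\le C\|d^*P\|^2\le C\rho_0N .
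\]
Now \eqref{eq:Pnorm} yields $N\le36\|Z\|^2\le C\rho_0N$, which is impossible
for small $c$.
\end{proof}

Without the assumption on $p_1$, the same form shows that $W$ is almost
parallel.

\begin{proposition}\label{prop:parallel}
Suppose that $0<\delta\le K\le\Lambda$ and $\max|W|^2\le c_*n$, with $c_*$
sufficiently small. Then
\begin{equation}\label{eq:parallel}
\|\nabla W\|^2+\int r|W|^2\le\frac{C_*}n\|W\|^4 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $W\not\equiv0$. Then $n\ge2/\delta$ by \eqref{eq:classical}.
Lemmas~\ref{lem:sec} and~\ref{lem:max} give
\begin{equation}\label{eq:rsmall}
\|\cT\|_{\op}\le C_*,\qquad
\max r\le\frac{C_*}n\max|W|^2,\qquad
\int r\le\frac{C_*}n\|W\|^2 .
\end{equation}
Put $A_j=\int\tr\cA^j$ and $\cE=\int r(|W|^2+|\nabla W|^2)$. We estimate
$\|\nabla Z\|^2$ from both sides.

View $P$ as a self-adjoint operator on $2$-tensors. Nonnegativity of the
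Hodge Laplacian on $4$-forms gives
\[
\|\nabla P\|^2+4\|P\|^2\ge6\int R_{ijpq}P_{pqkl}P_{ijkl}
\ge12\int\tr(\cA P^2).
\]
Write $P=Z+Z'$. Then $|Z'|\le2|Z|\le C_*|W|$, and $\|Z'\|_{\op}\le\rho/2$
by Lemma~\ref{lem:cross}(a). Since $\cA\ge-r$,
\[
\tr(\cA P^2)=\tr\cA^5+2\tr(\cA^3Z')+\tr(\cA Z'^2)
\ge\tr\cA^5-C_*r|W|^2 .
\]
Together with \eqref{eq:Pnorm}, this yields
\begin{equation}\label{eq:lower}
\|\nabla Z\|^2\ge4(A_5-A_4)-C_*\cE .
\end{equation}
On the other hand, $(a+b)^2\le\frac43(a^2+ab+b^2)$ for all real $a,b$. In an
eigenbasis of $\cA$ this says that
$|\nabla(\cA^2)|^2\le\frac43\langle\nabla\cA,\nabla(\cA^3)\rangle$.
Integrating by parts and using \eqref{eq:T} for $\cA$, we obtain
\begin{equation}\label{eq:upper}
\|\nabla Z\|^2\le\tfrac83(A_5-A_4)+C_*\cE .
\end{equation}
As $\frac83<4$, inequalities \eqref{eq:lower} and \eqref{eq:upper} force
$A_5-A_4\le C_*\cE$. Each eigenvalue $a$ of $\cA$ satisfies
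$a^3(1-a)^2\ge-C_*ra^2$, so also
\[
A_4-A_3\le A_5-A_4+C_*\cE\le C_*\cE .
\]
By \eqref{eq:Q}, \eqref{eq:r} and Lemma~\ref{lem:cross}(c),
\[
\|Q\|^2\le24A_4+C_*\cE,\qquad
2\int\langle Q,W\rangle\ge24A_3-C_*\cE .
\]
Since $Q=2W-\Delta W$, it follows that
\begin{equation}\label{eq:gradE}
\|\Delta W\|^2+2\|\nabla W\|^2=\|Q\|^2-2\int\langle Q,W\rangle\le C_*\cE .
\end{equation}
Finally, split $|W|$ into its mean and its oscillation. By
\eqref{eq:poincare} and \eqref{eq:rsmall},
\[
\int r|W|^2\le2\|W\|^2\int r+2\max r\,\Var(|W|)
\le\frac{C_*}n\|W\|^4+2\max r\,\|\nabla W\|^2 .
\]
If $c_*$ is small, the terms $\max r\,\|\nabla W\|^2$ are absorbed by the
left side of \eqref{eq:gradE}. This proves \eqref{eq:parallel}.
\end{proof}

\section{The volume estimates}\label{sec:vol}

\subsection{An estimate from the heat kernel}

The first estimate uses the Fisher information of the heat kernel with
respect to its base point. Its relation to the entropy and to splitting
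maps appears in \cite{Bamler,CK,Ge}. Here we use it to bound the curvature
with constants independent of $n$.

\begin{proposition}\label{prop:heat}
If $0\le K\le\Lambda$, then
$\max|W|^2\le C\Lambda^2\bigl(1+\log(1/\theta)\bigr)$.
\end{proposition}

\begin{proof}
Let $p=p_t(x,y)$ be the heat kernel with respect to the Riemannian measure
$\dd y$. Let $H_t=e^{t\Delta}$ and let $V$ be the volume of $M$. Put
\[
h(x,t)=-\int p\log p\dd y,\quad
I(x,t)=\int\frac{|\nabla_yp|^2}p\dd y,\quad
G(x,t)=\int\frac{|\nabla_xp|^2}p\dd y,
\]
and $D(x,t)=n-(e^{2t}-1)G(x,t)$.

\medskip
\noindent\emph{Step 1: $D$ controls the curvature.}
Fix $z\in M$ and $0<\tau\le1$, and put $b=e^{2\tau}-1$. Define
$u:M\to T_zM$ by $u(y)=b\,\nabla_z\log p_\tau(z,y)$, and put
$u_s=H_{\tau-s}u$. Let $X_0=z$. Since $\Ric=g$,
\[
Y_s=e^{-s}\,du_s(X_s)\circ\Pi_s\in\operatorname{End}(T_zM)
\]
is a martingale, and $\tr Y_0=bG(z,\tau)$. As $u_0(z)=0$,
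\[
2\int_0^\tau e^{2s}\,\E|Y_s|^2\dd s=\E|u(X_\tau)|^2=b^2G(z,\tau).
\]
Expanding the square, and writing $D=D(z,\tau)$, we find
\[
2\int_0^\tau e^{2s}\,\E|Y_s-\Id|^2\dd s=bD .
\]
In particular $D\ge0$. The function $\E|Y_s-\Id|^2$ has derivative
$2e^{-2s}\,\E|\nabla^2u_s|^2\ge0$, where tensors are evaluated at $X_s$.
Hence
\begin{equation}\label{eq:Y}
\E|Y_s-\Id|^2\le2D\quad(s\le\tau/2),\qquad
\int_0^{\tau/2}\E|\nabla^2u_s|^2\dd s\le CD .
\end{equation}
The Hessian $\phi$ of a component of $u_s$ satisfies
\[
(\partial_s+\Delta)\phi_{ij}=2\phi_{ij}-2R_{ikjl}\phi_{kl}.
\]
In an eigenbasis of $\phi$, the inner product of the right side with $\phi$
is $2\sum_{i<j}R_{ijij}(\phi_{ii}-\phi_{jj})^2\ge0$. Thus
$\frac{\dd}{\dd s}\E|\nabla^2u_s|^2\ge2\E|\nabla^3u_s|^2$, and
\eqref{eq:Y} gives
\[
2\int_0^{\tau/4}\E|\nabla^3u_s|^2\dd s\le\E|\nabla^2u_{\tau/4}|^2
\le CD/\tau .
\]
By the Ricci identity, the tensor $R_{ijkl}\nabla_lu_s$ has norm at most
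$2|\nabla^3u_s|$. Since $R$ is $\rho_1$-bounded,
\[
|W|\le|R|\le2|\nabla^3u_s|+\sqrt{\rho_1}\,|Y_s-\Id|\qquad\text{at }X_s .
\]
By Lemma~\ref{lem:sec}(b), $\rho_1\le C\Lambda$. We conclude that
\begin{equation}\label{eq:step1}
\frac4\tau\int_0^{\tau/4}H_s|W|^2(z)\dd s
\le C(\tau^{-2}+\Lambda)\,D(z,\tau).
\end{equation}

\medskip
\noindent\emph{Step 2: the volume controls $D$.}
We have $I=-\int p\,\Delta_y\log p\dd y$. So Bochner's formula and the
Cauchy--Schwarz inequality give
\[
\partial_tI=-2\int\bigl(|\nabla^2_y\log p|^2+|\nabla_y\log p|^2\bigr)p\dd y
\le-\frac2nI^2-2I .
\]
Therefore $I\le n/(e^{2t}-1)$. We use the sharp Sobolev inequality for
$\Ric\ge g$ \cite{Ilias}, which for the normalized measure reads
\[
\|f\|_{L^{2n/(n-2)}}^2\le\|f\|^2+\frac{4(n-1)}{n(n-2)}\|\nabla f\|^2 .
\]
Taking $f^2=Vp_t(x,\cdot)$ and applying Jensen's inequality, we get
\[
\log V-h\le\frac n2\log\Bigl(1+\frac{(n-1)I}{n(n-2)}\Bigr)
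\le1-\frac n2\log(1-e^{-2t}).
\]
By Stirling's formula,
$V=\theta(n-1)^{n/2}\Vol(S^n)\ge c\,\theta(2\pi e)^{n/2}$. Hence
\[
\Phi(x,t):=\frac n2\log\bigl(2\pi e(1-e^{-2t})\bigr)-h(x,t)
\le C+\log(1/\theta).
\]
A direct computation gives $(\partial_t-\Delta_x)h=G$, that is,
\[
(\partial_t-\Delta_x)\Phi=\frac D{e^{2t}-1}.
\]
Also $h\le\frac n2\log(4\pi et)$ because $\Ric\ge0$ \cite{Ni}, so
$\liminf_{t\to0}\min_M\Phi(\cdot,t)\ge0$. Put $T=1/\Lambda\le1$. Duhamel's
formula gives
\[
\int_0^T\frac{H_{T-t}D(\cdot,t)(x)}{e^{2t}-1}\dd t\le C+\log(1/\theta).
\]
Thus for every $x$ there is $\tau\in[T/2,T]$ with
\begin{equation}\label{eq:step2}
H_{T-\tau}D(\cdot,\tau)(x)\le C\bigl(1+\log(1/\theta)\bigr).
\end{equation}

\medskip
\noindent\emph{Step 3: conclusion.}
By \eqref{eq:simons}, \eqref{eq:Q} and Lemma~\ref{lem:sec}(c), we have
$\Delta|W|^2\ge-C\Lambda|W|^2$. So $|W|^2(x)\le CH_t|W|^2(x)$ for $t\le T$.
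Apply $H_{T-\tau}$ to \eqref{eq:step1}, evaluate at $x$, and use
\eqref{eq:step2}.
\end{proof}

\subsection{An estimate from the Riccati equation}

\begin{proposition}\label{prop:riccati}
Suppose that $0<\delta\le K\le\Lambda$, $W\not\equiv0$ and
$\max|W|^2\le c_*n$, with $c_*$ sufficiently small. Then
\[
\theta\le C_*\Bigl(\frac1{\sqrt n}+\frac{(1+\|W\|^2)^2}n\Bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:classical}, we may assume that $n$ is large in terms of
$\delta$ and $\Lambda$. Put $k=\|W\|^2>0$ and $m=1+k$. In this proof $\E$
and $\|\cdot\|_2$ refer to the Liouville probability measure on the unit
tangent bundle. Let $\mu_1(v)\ge\mu_2(v)$ be the two largest eigenvalues of
$J_v$ on $v^\perp$.

\medskip
\noindent\emph{Step 1: the eigenvalues of $J_v$.}
We claim that
\begin{equation}\label{eq:mu}
\|(3-\mu_1)_+\|_2\le\frac{C_*m}{\sqrt n},\qquad
\|(3-\mu_2)_+\|_2\le\frac{C_*m}{\sqrt n}+\frac{C_*}m .
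\end{equation}
By \eqref{eq:r} and \eqref{eq:parallel}, $\int|\tr\cS^3|\le C_*k^2/n$. So
\eqref{eq:bochner} gives $27\int\tr\cA^3\ge\frac92k-C_*k^2/n$. By
\eqref{eq:moments},
\begin{equation}\label{eq:third}
\E\tr J_v^3\ge\Bigl(3-\frac{C_*m}n\Bigr)\E|J_v|^2 .
\end{equation}
Pointwise we have
\begin{equation}\label{eq:pointwise}
\tr J_v^3\le\mu_1|J_v|^2,\qquad \tr J_v^3\le\mu_2|J_v|^2+\Lambda^3 .
\end{equation}

The $\mu_i$ are the two largest eigenvalues of $J_v-v\otimes v$ on $T_xM$.
By polarization, this operator is $C_*$-Lipschitz in $v$ for the operator
norm. Put $\bar\mu_i(x)=\E_x\mu_i$. The Poincar\'e inequality on $S^{n-1}$
gives
\begin{equation}\label{eq:fibre}
\E_x(\mu_i-\bar\mu_i)^2\le C_*/n .
\end{equation}
The entries of $J_v$ are quadratic forms in $v$. For quadratic forms the
$L^4$ norm is at most three times the $L^2$ norm, for the Gaussian measure
and hence also on the sphere. Thus $(\E_x|J_v|^4)^{1/2}\le9\E_x|J_v|^2$, and
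\[
\E_x\bigl(\mu_i|J_v|^2\bigr)\le(\bar\mu_i+C_*n^{-1/2})\,\E_x|J_v|^2 .
\]
Combining this with \eqref{eq:moments}, \eqref{eq:third} and
\eqref{eq:pointwise}, we obtain
\[
\int\bar\mu_1|W|^2\ge\Bigl(3-\frac{C_*m}{\sqrt n}\Bigr)k,\qquad
\int\bar\mu_2|W|^2\ge\Bigl(3-\frac{C_*m}{\sqrt n}\Bigr)k-C_* .
\]
The weight $|W|^2$ is almost constant. Indeed, by \eqref{eq:poincare} and
\eqref{eq:parallel},
\[
\int\bigl||W|^2-k\bigr|\le C\sqrt k\,\Var(|W|)^{1/2}\le C_*k\sqrt{k/n}.
\]
Since $|\mu_i|\le\Lambda$, it follows that
\[
\E\mu_1\ge3-\frac{C_*m}{\sqrt n},\qquad
\E\mu_2\ge3-\frac{C_*m}{\sqrt n}-\frac{C_*}k .
\]
Parallel transport preserves the fibre measures, and \eqref{eq:moments}
applies to each algebraic Weyl tensor $\nabla_jW$. Hence
$|\nabla\bar\mu_i|\le C|\nabla W|$. By \eqref{eq:fibre},
\eqref{eq:poincare} and \eqref{eq:parallel}, the variance of $\mu_i$ is at
most $C_*m^2/n$. As $(3-\mu_2)_+\le4$ and $\min\{1,1/k\}\le2/m$, this proves
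\eqref{eq:mu}.

\medskip
\noindent\emph{Step 2: parallel planes along geodesics.}
Let $\gamma_v$ be the geodesic with initial velocity $\sqrt{n-1}\,v$. It has
unit speed for the original metric. In a parallel normal frame its Jacobi
operator is $\Id+J(t)$, where $J(0)=J_v$ and
\[
J'(0)=(n-1)^{3/2}(\nabla_vW)(\cdot,v,\cdot,v).
\]
A cubic form $U_{abc}v_av_bv_c$ with vanishing traces has mean square at
most $6|U|^2/n^3$ on the sphere. All traces of $\nabla W$ vanish, and the
geodesic flow preserves the Liouville measure. Therefore
\[
\E|J'(t)|^2\le6\|\nabla W\|^2\le C_*m^2/n\qquad\text{for all }t.
\]
For $i=1,2$ define
\[
\varepsilon_i(v)=\min\Bigl\{4,\ (3-\mu_i)_++\int_0^\pi|J'(t)|\dd t\Bigr\}.
\]
Then \eqref{eq:mu} gives
\begin{equation}\label{eq:eps}
\|\varepsilon_1\|_2\le\frac{C_*m}{\sqrt n},\qquad
\|\varepsilon_2\|_2\le\frac{C_*m}{\sqrt n}+\frac{C_*}m .
\end{equation}
Let $E_1,E_2$ be parallel orthonormal normal fields along $\gamma_v$ which
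start at eigenvectors for $\mu_1,\mu_2$. By construction, and since $K>0$,
\[
4-\varepsilon_i\le K(\dot\gamma_v,E_i)\le\Lambda\qquad\text{on }[0,\pi].
\]

\medskip
\noindent\emph{Step 3: the volume density.}
We now work in the original metric. Let $\ell(v)\le\pi$ be the cut distance
of $\gamma_v$. On $(0,\ell(v))$ let $j(t)$ be the radial volume density and
$B(t)$ the shape operator of the distance sphere. Then
\[
(\log j)'=\tr B,\qquad B'+B^2+\Id+J=0,\qquad B=t^{-1}\Id+O(t).
\]
Put $b_i=\langle BE_i,E_i\rangle$ for $i=1,2$, with $E_i$ rescaled to unit
length, and put $b_0=\tr B-b_1-b_2$. The Einstein condition gives
\[
b_i'+b_i^2\le-(4-\varepsilon_i),\qquad
b_0'+\frac{b_0^2}{n-3}\le-(n-1-2\Lambda).
\]
Let $\kappa=\bigl(\frac{n-1-2\Lambda}{n-3}\bigr)^{1/2}$, so that
$0\le1-\kappa\le C_*/n$. Scalar Riccati comparison yields
\[
j(t)\le y(t,\varepsilon_1)\,y(t,\varepsilon_2)
\Bigl(\frac{\sin\kappa t}\kappa\Bigr)^{n-3},\qquad
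y(t,\varepsilon)=\frac{\sin(\sqrt{4-\varepsilon}\,t)}{\sqrt{4-\varepsilon}} .
\]
The function $y$ is smooth on $[0,\pi]\times[0,4]$ and vanishes at
$(\pi/2,0)$. Hence $|y(t,\varepsilon)|\le C(|t-\pi/2|+\varepsilon)$. Since
$\cos x\le e^{-x^2/2}$ for $|x|\le\pi/2$, we also have
\[
\Bigl(\frac{\sin\kappa t}\kappa\Bigr)^{n-3}\le C_*e^{-cn(t-\pi/2)^2}
\qquad\text{on }[0,\pi].
\]
Consequently
\[
\int_0^{\ell(v)}j(t)\dd t\le\frac{C_*}{\sqrt n}
\Bigl(\varepsilon_1+\frac1{\sqrt n}\Bigr)
\Bigl(\varepsilon_2+\frac1{\sqrt n}\Bigr).
\]
Compute the volume in polar coordinates and average over the centre. Using
$\int_0^\pi\sin^{n-1}t\dd t\ge c/\sqrt n$, the Cauchy--Schwarz inequality
and \eqref{eq:eps}, we obtain
\[
\theta=\frac{\E\int_0^{\ell(v)}j(t)\dd t}{\int_0^\pi\sin^{n-1}t\dd t}
\le C_*\,\frac m{\sqrt n}\Bigl(\frac1m+\frac m{\sqrt n}\Bigr).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:p1} and
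Corollary \ref{cor:sphere}}\label{sec:proofs}

An Einstein metric has constant curvature exactly when $W\equiv0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $W\not\equiv0$ and $\theta\ge n^{-1/2}$. Since
$\theta\le1$, we may also assume that $n$ is large in terms of $\delta$ and
$\Lambda$. Proposition~\ref{prop:heat} gives $\max|W|^2\le C_*\log n$. So
Proposition~\ref{prop:riccati} applies, and
\[
\theta\le C_*\Bigl(\frac1{\sqrt n}+\frac{(\log n)^2}n\Bigr)
\le\frac{C_*}{\sqrt n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p1}]
Suppose that $W\not\equiv0$.

\emph{Case} (i). We first note that $\max\rho\ge c\delta$. If
$n\ge2/\delta$, this follows from Lemma~\ref{lem:sec}(a) and
Theorem~\ref{thm:gap}. If $n<2/\delta$, it follows from
\eqref{eq:classical}. By Lemma~\ref{lem:max}(b) and
Proposition~\ref{prop:heat},
\[
c\delta\le\max\rho\le\frac{C\Lambda^4}n\bigl(1+\log(1/\theta)\bigr).
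\]
This contradicts (i) if the constant in the theorem is small enough.

\emph{Case} (ii). Let $\alpha,\beta$ be as in Lemma~\ref{lem:sec}. If
$\alpha\beta\le1/16$, then $\min\{\alpha,\beta\}\le1/4$, and
Lemma~\ref{lem:sec}(a) gives $\cS\le1/2$. By Lemma~\ref{lem:sec}(b) and
Theorem~\ref{thm:gap},
\[
2\alpha\beta\ge\max\rho\ge c .
\]
This contradicts (ii) if the constant in the theorem is small enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
We have $p_1(M)=0$, because $H^4(M;\R)=0$ for $n>4$, and by the signature
theorem for $n=4$. The Einstein condition gives
$K_{\max}-1\le(n-2)(1-K_{\min})$. So $K\ge1-c/\sqrt n$ implies
$(K_{\max}-1)(1-K_{\min})\le c^2$. For small $c$, Theorem~\ref{thm:p1}(ii)
shows that the curvature is constant. As $M$ is simply connected, it is the
round sphere.
\end{proof}

\end{document}
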